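\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\den}{den}
\newcommand{\case}[1]{\smallskip\noindent\textbf{#1.}}

\begin{document}

\title[Exceptional surgeries at maximal distance]{Knots from the 5--chain link with exceptional surgeries at maximal distance: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Audoux, Lecuona and Roukema determined the hyperbolic knots in $S^3$ that come from the minimally twisted 5--chain link and have either two lens space surgeries, or a lens space surgery at maximal distance from a toroidal or small Seifert surgery. We give a short proof of their theorem that treats the three cases together. The reduction to the magic manifold rests on the pigeonhole principle: each of the fillings in question confines some surgery coefficients to certain intervals, the intervals are disjoint, and there are too few coefficients. On the magic manifold, a symmetry moves the $S^3$--slope to $\infty$, and the knots can then be read off.
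\end{abstract}

\maketitle

\section{Introduction}

By Thurston's Dehn surgery theorem, a hyperbolic knot $K\subset S^3$ has only finitely many \emph{exceptional} slopes, that is, slopes $\alpha$ for which the surgery $K(\alpha)$ is not hyperbolic. Two exceptional slopes are never far apart, and one would like to know the knots for which their distance $\Delta(\alpha,\beta)$ is as large as the topology of the two surgeries allows.

When one surgery is a lens space, the minimally twisted 5--chain link 5CL is a natural place to look, since Baker \cite{Bak} obtained ten of Berge's twelve families of knots from it. Audoux, Lecuona and Roukema \cite{ALR} answered the question for all knots coming from this link. Their examples are fillings of the magic manifold $N$, the exterior of the 3--chain link with the chirality used in \cite{MP}. Put
\[
A_k=N\big(-\tfrac52,\tfrac{1-2k}{5k-2}\big),\qquad
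B_n=N\big(-1+\tfrac1n,-1-\tfrac1n\big),\qquad
C_n=N\big(-1+\tfrac1n,-1-\tfrac1{n-2}\big).
\]
We do not count $S^3$ as a lens space. A manifold is of \emph{type $Z$} if it is Seifert fibred over the sphere with exactly three exceptional fibres.

\begin{theorem}[{\cite[Theorem 1.1]{ALR}}]\label{main}
Let $X$ be the exterior of a hyperbolic knot $K\subset S^3$ obtained by surgery on \emph{5CL}. Let $\alpha\ne\beta$ be exceptional slopes such that $K(\alpha)$ is a lens space.
\begin{itemize}
\item If $K(\beta)$ is a lens space, then $X$ is $N(-\frac32,-\frac{14}5)$ or $A_k$ for some $k\in\Z$.
\item If $K(\beta)$ is toroidal, then $\Delta(\alpha,\beta)\le3$. If equality holds, then $X$ is $B_n$ with $n\ge2$ or $C_n$ with $n\ge4$.
\item If $K(\beta)$ is of type $Z$, then $\Delta(\alpha,\beta)\le2$. If equality holds, then $X$ is $B_n$ with $n\ge2$ or $C_n$ with $n\ge4$.
\end{itemize}
\end{theorem}

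These are the knots drawn in Figures 1 and 2 of \cite{ALR}. Recall that $X$ determines $K$ up to mirror image \cite{GL}.

The proof in \cite{ALR} takes the three statements one at a time. For each, it goes through the tables of exceptional slopes in \cite{Rou} and \cite{MP}, and solves the diophantine equations that their entries produce. The bound in the second statement is due to Roukema \cite{Rou}. For the first statement, Baker, Doleshal and Hoffman \cite{BDH} have a more general result: they find all fillings of the exterior of 5CL that have three cyclic fillings.

The purpose of this article is to give one short argument for all three statements. Its main point is to record only the \emph{interval} in which a surgery coefficient lies. For instance, unless the filling instruction already factors through the 4--chain link, a cyclic filling along one of the slopes $\infty,0,1$ needs two of the four coefficients to lie in an interval attached to that slope. The three intervals are disjoint, so three cyclic fillings would need six coefficients. On the 4--chain link a similar count needs four coefficients, and only three are available.

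\subsection{Article structure}
Section \ref{notation} introduces the triples of slopes under study, and coordinates in which the symmetries of the chain links are simple. Sections \ref{five} and \ref{four} show that every such triple comes from the 4--chain link, and then from the 3--chain link. Section \ref{three} enumerates the triples on the 3--chain link and proves Theorem \ref{main}. The Appendix states the facts that we quote about chain links and graph manifolds.

\subsection{Remarks on sources}
The descent from five to four to three components is the plan of both \cite{ALR} and \cite{BDH}. Both papers also make use of the symmetries of the chain links, and our coordinates are close in spirit to the tangle coordinates of \cite{BDH}. Like those papers, we rely on the cyclic surgery theorem \cite{CGLS} and on the lists of non-hyperbolic fillings due to Martelli and Petronio \cite{MP} and to Martelli, Petronio and Roukema \cite{MPR}. The latter list is computer-assisted. We do not use the results of \cite{ALR} or \cite{BDH}, the classification in \cite{Rou}, or the tables in the appendix of \cite{MP}.

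\section{Notation and conventions}\label{notation}

\subsection{Slopes and triples}
Slopes are written as elements of $\Q\cup\{\infty\}$, so that $\Delta(\frac pq,\frac rs)=|ps-qr|$. We call $x$ and $y$ \emph{adjacent}, and write $x\sim y$, if $\Delta(x,y)=1$. The denominator of $x\in\Q$ is $\den x$. We use two elementary facts.
\begin{itemize}
\item[(F1)] The slopes adjacent to $\infty$ are the integers. The finite slopes adjacent to an integer $n$ are the numbers $n+\frac1k$ with $k\in\Z\setminus\{0\}$, so they lie in $[n-1,n+1]$.
\item[(F2)] No integer lies strictly between two adjacent finite slopes $x,y$.
\end{itemize}
The second holds because such an integer would give $|x-y|\ge\frac1{\den x}+\frac1{\den y}$.

A closed manifold is \emph{cyclic} if its fundamental group is cyclic, and a slope is cyclic if its filling is. By \cite{CGLS}, any two cyclic slopes on a one-cusped hyperbolic manifold are adjacent.

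\begin{definition}
Three distinct slopes $(\mu,\alpha,\beta)$ on a one-cusped hyperbolic manifold $X$ form a \emph{critical triple} if $X(\mu)=S^3$, $X(\alpha)$ is cyclic, and one of the following holds:
\begin{itemize}
\item[(L)] $X(\beta)$ is cyclic;
\item[(Z)] $X(\beta)$ is of type $Z$ and $\Delta(\alpha,\beta)=2$;
\item[(T)] $X(\beta)$ is not hyperbolic and $\Delta(\alpha,\beta)\ge3$.
\end{itemize}
\end{definition}

\subsection{Coordinates on the chain links}
As in \cite{MPR}, $M_5$ is the exterior of 5CL, and $M_4=M_5(-1)$ is the exterior of the 4--chain link 4CL. Omitting the last slope of a filling instruction leaves the last cusp unfilled. Our identities between fillings are induced by homeomorphisms, possibly orientation-reversing, and remain valid when a cusp is left unfilled. They therefore carry critical triples to critical triples. Put
\[
M(x_1,x_2,x_3,x_4;z)=M_5\big(\tfrac1{x_1},1-x_2,1-x_3,\tfrac1{x_4},z\big),\qquad
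W(t_1,t_2,t_3,t_4)=M_4(t_1+1,\dots,t_4+1).
\]
On each cusp we single out the following slopes.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
 & $M$ & $W$ & $N$\\ \hline
\emph{short} & $\infty,0,1$ & $\infty,0,\pm1$ & $\infty,-3,-2,-1,0$\\ \hline
\emph{special} & $-1,\frac12,2$ & $\pm2,\pm\frac12$ & \\ \hline
\end{tabular}
\end{center}
A slope on $M$ or $W$ that is neither short nor special is \emph{generic}.

Let $\Gamma$ be the group of order six generated by $x\mapsto\frac1x$ and $x\mapsto1-x$. It acts as the full permutation group on $\{\infty,0,1\}$ and on $\{-1,\frac12,2\}$. In particular the short and special slopes are the same in the coordinates of $M$ and of $M_5$.

Attach to the slopes $\infty,1,0$ the partitions $12|34$, $13|24$, $14|23$, in this order. We call $x_i$ and $x_j$ \emph{$z$--partners} if $\{i,j\}$ is a block of the partition attached to $z$. A permutation $\sigma\in S_4$ permutes the three partitions, hence the three short slopes, and so determines an element $g_\sigma\in\Gamma$.

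\begin{lemma}\label{sym}
For each $\sigma\in S_4$ there is a symmetry of $M$ that permutes $x_1,\dots,x_4$ by $\sigma$ and applies $g_\sigma$ to all five slopes.
\end{lemma}

\begin{proof}
Take the reflection of 5CL that fixes the fifth component, the map \eqref{transp}, and the conjugate of \eqref{transp} by the rotation of 5CL. With $g(x)=\frac x{x-1}$, they send $(x_1,x_2,x_3,x_4;z)$ to
\[
(x_4,x_3,x_2,x_1;z),\quad(1-x_2,1-x_1,1-x_3,1-x_4;1-z),\quad\big(g(x_1),g(x_3),g(x_2),g(x_4);g(z)\big).
\]
This is the claim for $(14)(23)$, $(12)$ and $(23)$, which generate $S_4$.
\end{proof}

Thus the Klein four-group permutes the $x_i$ transitively without changing any value, and $(13)$ acts by $x\mapsto\frac1x$. The graph manifolds $G$ and $S$ in the next lemma are defined in Section \ref{graph}.

\begin{lemma}
The following identities hold, the last three whenever the invariants on the right are finite:
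\begin{align}
M(x_1,x_2,x_3,x_4;-1)&=W\big(\tfrac1{x_1},-x_2,-x_3,\tfrac1{x_4}\big),\label{MW}\\
W(t_1,t_2,t_3,-2)&=N(-t_1-2,-t_2-1,-t_3-2),\label{WN}\\
W(t_1,t_2,t_3,t_4)&=W\big(-t_1,\tfrac1{t_2},-t_3,\tfrac1{t_4}\big)=W\big(\tfrac1{t_1},-t_2,\tfrac1{t_3},-t_4\big),\label{Wsym}\\
M(x_1,x_2,x_3,x_4;\infty)&=G(-x_1,1-x_2\mid1-x_3,-x_4),\label{Minf}\\
W(t_1,t_2,t_3,\infty)&=S\big(\tfrac{-1}{t_1+1},t_2+1,\tfrac{-1}{t_3+1}\big),\label{Winf}\\
W(t_1,t_2,t_3,1)&=G\big(-\tfrac12,\tfrac1{t_2+1}\mid\tfrac1{t_1},\tfrac1{t_3}\big).\label{Wone}
\end{align}
\end{lemma}

\begin{proof}
Identities \eqref{MW} and \eqref{WN} restate \eqref{blow}, while \eqref{Minf} and \eqref{Winf} restate \eqref{open}. The symmetry $(13)$ fixes the slope $-1$. By \eqref{MW} it sends $(t_1,t_2,t_3,t_4)$ to $(-t_3,\frac1{t_2},-t_1,\frac1{t_4})$, and together with the dihedral symmetries of 4CL this gives \eqref{Wsym}. Finally, \eqref{blow} and the symmetry $(23)$ give
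\[
W(t_1,t_2,t_3,1)=M\big(-1,1-t_1,-t_2,\tfrac1{t_3+1};1\big)=M\big(\tfrac12,\tfrac{t_2}{t_2+1},\tfrac{t_1-1}{t_1},-\tfrac1{t_3};\infty\big),
\]
so \eqref{Wone} follows from \eqref{Minf}.
\end{proof}

\section{Critical triples from 5CL}\label{five}

\begin{proposition}\label{p5}
If $x_1,\dots,x_4$ are generic, then $X=M(x_1,x_2,x_3,x_4)$ has no critical triple.
\end{proposition}

\subsection{Necessary conditions}
The special slopes cut the circle of slopes into three open arcs
\[
U_\infty=\{x<-1\}\cup\{\infty\}\cup\{x>2\},\qquad U_0=(-1,\tfrac12),\qquad U_1=(\tfrac12,2).
\]
We have $g(U_z)=U_{g(z)}$ for $g\in\Gamma$. Each $x_i$ lies in exactly one arc, and it lies in $U_\infty$ if it is an integer.

\begin{lemma}\label{count5}
Let $z$ be short.
\begin{enumerate}
\item If $X(z)$ is cyclic, then at least two of the $x_i$ lie in $U_z$.
\item If $X(z)=S^3$ and $z\in\{\infty,0\}$, then $U_z$ contains two $z$--partners of opposite signs.
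\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{sym} we may take $z=\infty$; for (2), note that $x\mapsto\frac1x$ preserves signs. Put $u=x_1+x_2-1$ and $v=x_3+x_4-1$. We first observe:
\begin{equation}\label{opp}
\text{if $x_1\in\Z$ and $|u|\le1$, then $x_1$ and $x_2$ lie in $U_\infty$ and have opposite signs.}
\end{equation}
Indeed, $x_1\ge3$ gives $x_2\le-1$, while $x_1\le-2$ gives $x_2\ge2$, and $x_2$ is not special.

Apply Lemma \ref{graphlem} to \eqref{Minf}. Some $x_i$ is an integer, and by the Klein four-group we may assume it is $x_1$. If $u\sim0$, then \eqref{opp} gives both claims. Otherwise $x_3$ or $x_4$ is an integer as well, which gives (1). In that case $X(\infty)=S^3$ implies $\den u\cdot\den v\cdot|uv-1|=1$, that is, $u\sim\frac1v$. By (F2), $|u|$ and $|v|$ cannot both exceed $1$. So \eqref{opp} applies to the pair $x_1,x_2$ or to the pair $x_3,x_4$, which gives (2).
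\end{proof}

\begin{lemma}\label{long5}
Suppose that $z$ is not short and that $X(z)$ is cyclic or of type $Z$. Then, up to symmetry, $z=-1$, $x_1=-\frac12$ and
\begin{equation}\label{MN}
X(-1)=N\big(x_2-2,\;x_3-1,\;-2-\tfrac1{x_4}\big).
\end{equation}
The first of these three slopes is not short. The second is short only if $x_3=-2$, and the third only if $x_4=-\frac12$.
\end{lemma}

\begin{proof}
By Theorem \ref{MPRthm}, $z$ is special, so we may take $z=-1$. No slope on the right of \eqref{MW} is short, so by the same theorem one of them is special. This means that some $x_i$ is $-2$ or $-\frac12$. The Klein four-group and $(13)$ fix $-1$, and they let us take $x_1=-\frac12$. Now \eqref{MW}, a rotation of 4CL and \eqref{WN} give \eqref{MN}. The last assertions hold because the $x_i$ are generic.
\end{proof}

\subsection{Proof of Proposition \ref{p5}}
Let $(\mu,\alpha,\beta)$ be a critical triple. We first show that \emph{every cyclic slope is short}. Suppose that some cyclic slope is not, and normalise it as in Lemma \ref{long5}. By Theorem \ref{MPthm}(2), one of the slopes in \eqref{MN} is short. Theorem \ref{MPthm}(3) then leaves two possibilities.
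\begin{itemize}
\item $x_4=-\frac12$. The third slope is $0$, so $x_2$ or $x_3$ is an integer.
\item $x_4\ne-\frac12$ and $x_3=-2$. The second slope is $-3$, so $-2-\frac1{x_4}\sim-1$, and $x_4<0$ by (F1).
\end{itemize}
In both cases $X(-1)\ne S^3$. This shows that $\mu$ is short, and since $\mu\sim-1$ we have $\mu\in\{0,\infty\}$. Both values contradict Lemma \ref{count5}(2). For $\mu=0$, the partners $x_1,x_4$ are both negative, and one of $x_2,x_3$ is an integer, hence outside $U_0$. For $\mu=\infty$, we have $x_1\notin U_\infty$, and either $x_4\notin U_\infty$ or $x_3,x_4$ are both negative.

So $\mu$ and $\alpha$ are short. By Lemma \ref{count5}(1), two of the $x_i$ lie in $U_\mu$ and the other two lie in $U_\alpha$.

\case{Case $\beta$ is short}
Then $\Delta(\alpha,\beta)=1$, so $\beta$ is cyclic. But no $x_i$ is left to lie in $U_\beta$.

\case{Case $\beta$ is special}
Then $\beta$ is not cyclic and $\Delta(\alpha,\beta)\le2$, so we are in case (Z). Normalise $\beta=-1$ and $x_1=-\frac12$ as in Lemma \ref{long5}. Then $\alpha=1$, and $\mu=0$ because $x_1\in U_0$. Lemma \ref{count5}(2) gives $x_4\in(0,\frac12)$, and so $x_2,x_3\in U_1$. The three slopes in \eqref{MN} are therefore not short, and they lie in $(-\frac32,0)$, $(-\frac12,1)$ and $(-\infty,-4)$. None of them equals $-\frac32$, $-4$ or $1$. By Theorem \ref{MPthm}(2), $X(\beta)$ is not of type $Z$.

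\case{Case $\beta$ is generic}
By Theorem \ref{MPRthm}(2), all the $x_i$ lie in the $\Gamma$--orbit $\{-2,-\frac12,\frac13,\frac23,\frac32,3\}$. Normalise $\mu=\infty$. By Lemma \ref{count5}(2) we may take $\{x_1,x_2\}=\{-2,3\}$. Then \eqref{Minf} and Lemma \ref{graphlem}(1) give $|H_1(X(\infty))|=\den x_3\cdot\den x_4$. This exceeds $1$, because $x_3,x_4\in U_\alpha$ are not integers.

\smallskip
Each case is contradictory, so the proposition holds.\qed

\section{Critical triples from 4CL}\label{four}

\begin{proposition}\label{p4}
If $t_1,t_2,t_3$ are generic, then $X=W(t_1,t_2,t_3)$ has no critical triple.
\end{proposition}

\subsection{Necessary conditions}
The special slopes now cut the circle into four open arcs
\[
V_\infty=\{|t|>2\},\qquad V_0=(-\tfrac12,\tfrac12),\qquad V_1=(\tfrac12,2),\qquad V_{-1}=(-2,-\tfrac12).
\]
By (F1), a generic slope adjacent to a short slope $s$ lies in $V_s$. We say that $t_i$ \emph{serves} the short slope $z$ if it lies in the arc given by this table.
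\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $z=\infty$ & $z=0$ & $z=1$ & $z=-1$\\ \hline
$t_1,t_3$ & $V_{-1}$ & $V_1$ & $V_0$ & $V_\infty$\\ \hline
$t_2$ & $V_\infty$ & $V_0$ & $V_{-1}$ & $V_1$\\ \hline
\end{tabular}
\end{center}
Each $t_i$ serves exactly one slope. The symmetries \eqref{Wsym} act on the last cusp by $z\mapsto\frac1z$ and $z\mapsto-z$. They preserve the table and the sign of $t_1t_3$.

\begin{lemma}\label{count4}
Let $z$ be short.
\begin{enumerate}
\item If $X(z)$ is cyclic, or if $z=\pm1$ and $X(z)$ is of type $Z$, then some $t_i$ serves $z$.
\item If $z=\pm1$ and $X(z)$ is cyclic, then at least two of the $t_i$ serve $z$. If moreover $t_2$ does not serve $z$, then $t_1t_3<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry we may take $z=\infty$ or $z=1$. In \eqref{Winf} and \eqref{Wone}, the invariant that involves $t_i$ is an integer only if $t_i$ serves $z$. So (1) follows from Lemma \ref{graphlem}.

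Now let $X(1)$ be cyclic. If both sides of \eqref{Wone} contain an integer, then $t_2$ and one of $t_1,t_3$ serve $1$. Otherwise, by Lemma \ref{graphlem}(3), one side contains an integer and has sum adjacent to $0$. It is not the first side, since that would force $\frac1{t_2+1}\in\{0,1\}$ and make $t_2$ short. So, exchanging $t_1$ and $t_3$ if necessary, $\frac1{t_1}$ is an integer and $|\frac1{t_1}+\frac1{t_3}|\le1$. As $|\frac1{t_1}|\ge3$, the number $\frac1{t_3}$ has the opposite sign and $|\frac1{t_3}|\ge2$. Hence $t_1,t_3\in V_0$ and $t_1t_3<0$.
\end{proof}

\subsection{Proof of Proposition \ref{p4}}
Any special slope on $X$ can be moved to $-2$ by \eqref{Wsym}, and by \eqref{WN},
\[
X(-2)=N(n_1,n_2,n_3),\qquad (n_1,n_2,n_3)=(-t_1-2,-t_2-1,-t_3-2).
\]
Since the $t_i$ are generic, no $n_i$ is short or equal to $-\frac32$. Theorems \ref{MPRthm} and \ref{MPthm}(2) therefore show that \emph{every cyclic slope is short}. Let $(\mu,\alpha,\beta)$ be a critical triple.

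\case{Case $\beta$ is short}
Any two short slopes are adjacent, except that $\Delta(1,-1)=2$. So either we are in case (L) and the three slopes are $\infty$, $0$ and one of $\pm1$, or we are in case (Z) and $\{\alpha,\beta\}=\{1,-1\}$. Either way, by Lemma \ref{count4}, one slope is served twice and the other two at least once. This takes four coefficients, and there are only three.

\case{Case $\beta$ is special}
Normalise $\beta=-2$. As $\beta$ is not cyclic, $\Delta(\alpha,\beta)\ge2$, so $\alpha$ is $0$ or $1$.

If $\alpha=0$, we are in case (Z). By Theorem \ref{MPthm}(2), each $n_i$ is an integer or $-\frac12$. But $t_i$ serves $0$ only if $n_i\in(-4,-\frac52)\cup(-\frac32,-\frac12)$, and the integers in this set are short. So no $t_i$ serves $\alpha$, contrary to Lemma \ref{count4}(1).

If $\alpha=1$, two of the $t_i$ serve $1$. For $i=1,3$ this means $n_i\in(-\frac52,-\frac32)$, and for $i=2$ it means $n_2\in(-\frac12,1)$. No entry of a pair in \eqref{pairs} lies in these intervals. Among the triples in \eqref{triples} that avoid $-\frac32$, only $(-\frac52,-\frac53,-\frac53)$ has two entries in them. Hence $n_1=n_3=-\frac53$ and $n_2=-\frac52$. Then $t_1=t_3$ and $t_2$ does not serve $1$, contrary to Lemma \ref{count4}(2).

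\case{Case $\beta$ is generic}
By Theorem \ref{MPRthm}(3) we may take $t_1=t_2=t_3=-3$. Only $\infty$ and $-1$ are served, so $-1$ is one of $\mu,\alpha$. But $t_1=t_3$ and $t_2$ does not serve $-1$, again contrary to Lemma \ref{count4}(2).\qed

\section{Critical triples from 3CL}\label{three}

\begin{proposition}\label{p3}
Let $(\mu,\alpha,\beta)$ be a critical triple on $X=N(x,y)$.
\begin{itemize}
\item In case \emph{(L)}, $X$ is $N(-\frac32,-\frac{14}5)$ or some $A_k$.
\item In cases \emph{(Z)} and \emph{(T)}, $X$ is $B_n$ with $n\ge2$ or $C_n$ with $n\ge4$.
\item In case \emph{(T)}, $\Delta(\alpha,\beta)=3$ and $X(\beta)$ is not of type $Z$.
\end{itemize}
\end{proposition}

We use Theorem \ref{MPthm} throughout the proof. It tells us that $x$ and $y$ are not short, that every cyclic slope is short, and that $\mu\in\{\infty,-2,-1\}$.

\subsection{Moving the $S^3$--slope to $\infty$}
Put $\Sigma=\{-4,-\frac52,-\frac32\}$. Suppose first that $x$ or $y$, say $x$, lies in $\Sigma$.
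\begin{itemize}
\item If $x=-\frac52$, then \eqref{n52} permutes the slopes $\infty,-2,-1$ on $X$ cyclically.
\item If $x=-\frac32$, then \eqref{n32} exchanges $-2$ with $\infty$, and $-1$ with $-3$. In particular $\mu\ne-1$.
\item If $x=-4$, then \eqref{n4} brings us back to $x=-\frac32$.
\end{itemize}
In each case we can arrange that $\mu=\infty$.

Suppose now that $x,y\notin\Sigma$. We show that $\mu$ is already $\infty$. Assume instead that $\mu\in\{-2,-1\}$. By (F1), each of $x,y$ is adjacent to at most one of $\infty,-3,-2,-1$.

\case{Case $\mu$ and $\infty$ are the only cyclic slopes}
Then $\alpha=\infty$ and $\beta$ is not an integer, so $\beta$ is not short. A pair from \eqref{pairs} inside $(x,y,\beta)$ would have to involve $\beta$, because $X$ is hyperbolic, and its other entry would then lie in $\Sigma$. So $(x,y,\beta)$ is listed in \eqref{triples}. As it is not integral, $X(\beta)$ is not of type $Z$, and hence $\den\beta\ge3$. But every triple in \eqref{triples} with such an entry has another entry in $\Sigma$.

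\case{Case there is a further cyclic slope $\gamma$}
Since $\gamma\sim\mu$, the set $\{\mu,\gamma\}$ is one of the following.
\begin{itemize}
\item $\{-3,-2\}$. Both $x$ and $y$ are adjacent to $-1$, and one of them is also adjacent to $-2$. This is impossible.
\item $\{-1,0\}$. Say $x\sim-3$, so that $x\in(-4,-\frac52)$ is not an integer. Then $y$ is an integer with $|x+y+4|\le1$. So $-\frac52<y<1$, and $y$ is short.
\item $\{-2,-1\}$. Say $x=-2+\frac1n$ and $y=-3+\frac1m$, where $|n|\ge3$ and $m\notin\{0,\pm1,2\}$. The fundamental groups of $X(-2)$ and $X(-1)$ have orders
\[
|(3n-5)(m-1)-3|\ge5\qquad\text{and}\qquad|(2m+1)(n+1)-2|\ge4,
\]
so neither manifold is $S^3$.
\end{itemize}

\subsection{Enumeration when $\infty$ is the $S^3$--slope}
Let $\mu=\infty$, so that $x\sim\frac1y$. The criterion for $\alpha\in\{-3,-2,-1,0\}$ to be cyclic shows that $x$ or $y$ is negative. By (F2), $x$ and $\frac1y$ are then both negative and on the same side of $-1$. After exchanging $x$ and $y$ if necessary,
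\[
x<-1<y<0.
\]
In particular $y$ is not adjacent to $\infty$, $-3$ or $-2$.

We make two more normalisations, both of which fix the slope $\infty$. If $x=-4$, we use \eqref{n4} to replace it by $x=-\frac32$. If then $y=-\frac12$ and $\beta=-4$, we use \eqref{n12} to replace $\beta$ by $0$ and $x$ by $-4-x$. Here $x\sim\frac1y=-2$, so $x$ stays in $[-\frac52,-\frac32]$. We may thus assume that
\[
x\ne-4\qquad\text{and}\qquad(y,\beta)\ne(-\tfrac12,-4).
\]
The slope $0$ is now not cyclic. Otherwise $x$ would be an integer with $|x+y+4|\le1$, hence $-3$ or $-4$. For the other finite short slopes we have
\begin{equation}\label{crit}
-3\text{ cyclic}\iff x,y\sim-1,\qquad-2\text{ cyclic}\iff x\sim-2,\qquad-1\text{ cyclic}\iff x\sim-3.
\end{equation}
If $-3$ is cyclic, write $x=-1-\frac1m$ and $y=-1+\frac1n$ with $m,n\ge2$. Then $x\sim\frac1y$ reads $|n-m-1|=1$, so
\begin{equation}\label{BC}
m=n\text{ and }X=B_n,\qquad\text{or}\qquad m=n-2\text{ and }X=C_n.
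\end{equation}

Next, \emph{$\beta$ is short}. Suppose not. A triple in \eqref{triples} with an entry $y\in(-1,0)$ has $x=-4$ or $(x,y)=(-5,-\frac12)$, and the latter violates $x\sim\frac1y$. So $\beta$ forms a pair from \eqref{pairs} with $x$ or $y$, and by our normalisations $\{x,\beta\}=\{-\frac32,-\frac52\}$. By \eqref{crit}, $\alpha\in\{-3,-2\}$ if $\beta=-\frac52$, and $\alpha\in\{-2,-1\}$ if $\beta=-\frac32$. Either way $\Delta(\alpha,\beta)=1$. Since $\beta$ is not cyclic, the triple is not critical.

So $\alpha\in\{-3,-2,-1\}$ and $\beta\in\{-3,-2,-1,0\}$.

\case{Case (L)}
If $\{\alpha,\beta\}=\{-2,-1\}$, then $x=-\frac52$ by \eqref{crit}. Writing $y=\frac tu$, the condition $x\sim\frac1y$ is $5t+2u=\pm1$. So $y=\frac{1-2k}{5k-2}$ for some $k\in\Z$, and $X=A_k$.

If $\{\alpha,\beta\}=\{-3,-2\}$, then $x=-\frac32$, so $m=2$ in \eqref{BC}. Thus $X$ is $B_2$ or $C_4$, and \eqref{n12} and \eqref{n32} give
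\begin{equation}\label{ident}
B_2=N(-\tfrac12,-\tfrac32)=N(-\tfrac12,-\tfrac52)=A_0,\qquad C_4=N(-\tfrac32,-\tfrac34)=N(-\tfrac32,-\tfrac{14}5).
\end{equation}

\case{Case (Z)}
Here $(\alpha,\beta)$ is $(-3,-1)$, $(-2,0)$ or $(-1,-3)$. The first is covered by \eqref{BC}. In the second, $x$ is an integer adjacent to $-2$, hence short, which is impossible.

In the third, $x\sim-3$ gives $x\le-\frac52$. As $X(-3)$ is of type $Z$, we must have $y\sim-1$, so $\frac1y\in[-2,-1)$. By (F2), $\frac1y=-2$. Then $x$ is adjacent to both $-2$ and $-3$, so $x=-\frac52$, and $X=B_2$ by \eqref{ident}.

\case{Case (T)}
Here $(\alpha,\beta)=(-3,0)$, so the distance is $3$ and \eqref{BC} applies. Neither $x$ nor $y$ is an integer, so $X(0)$ is not of type $Z$.

\smallskip
This proves Proposition \ref{p3}.\qed

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu$ be the meridian of $K$. There is something to prove only if $K(\beta)$ is a lens space, or is toroidal with $\Delta(\alpha,\beta)\ge3$, or is of type $Z$ with $\Delta(\alpha,\beta)\ge2$. In each case $(\mu,\alpha,\beta)$ is a critical triple.

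Write $X=M(x_1,x_2,x_3,x_4)$. No $x_i$ is short, because $X$ is hyperbolic, so one of them is special by Proposition \ref{p5}. By Lemma \ref{sym} we may take $x_1=-1$, and then $X=W(t_1,t_2,t_3)$ for some $t_i$ by \eqref{blow}.

In the same way, no $t_i$ is short, so one of them is special by Proposition \ref{p4}. By \eqref{Wsym} we may take it to be $-2$. A rotation of 4CL and \eqref{WN} then give $X=N(x,y)$. All three statements now follow from Proposition \ref{p3}.
\end{proof}

\subsection{Distinctness of examples}
The lists in Theorem \ref{main} cannot be shortened. By Theorem \ref{MPthm}, each $A_k$, $B_n$ and $C_n$ is hyperbolic and has $S^3$ as its $\infty$--filling.

The manifold $A_k$ has lens space fillings of orders $|49k-18|$ and $|49k-19|$, and $N(-\frac32,-\frac{14}5)=C_4$ has lens space fillings of orders $31$ and $32$. These pairs of orders are all different.

On $B_n$ and $C_n$ the slope $-3$ gives a lens space, while $-1$ is of type $Z$ and $0$ is toroidal \cite[Table 2]{MP}. The lens spaces have orders $4n^2+3$ and $4(n-1)^2-5$ respectively. These odd numbers are all different, since two squares never differ by $2$. By \cite{CGLS} a hyperbolic knot has at most one lens space surgery of odd order, so the knots are distinct.

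\appendix
\section{Quoted facts}

\subsection{Graph manifolds}\label{graph}
We abbreviate a Seifert pair $(p,q)$ to the fraction $a=\frac qp$, so the corresponding fibre is exceptional exactly when $a\notin\Z$. Let $S(a,b,c)$ be the Seifert manifold over the sphere with invariants $a,b,c\in\Q$. Let $G(a,b\mid c,d)$ be the union of the Seifert manifolds over the disc with invariants $a,b$ and $c,d$, glued so as to exchange section and fibre.

\begin{lemma}\label{graphlem}
Let $a,b,c,d\in\Q$ and $Y=G(a,b\mid c,d)$.
\begin{enumerate}
\item $|H_1(Y)|=\den a\cdot\den b\cdot\den c\cdot\den d\cdot|(a+b)(c+d)-1|$, where $0$ stands for an infinite group.
\item If $Y$ is cyclic or of type $Z$, then one of $a,b,c,d$ is an integer. If $S(a,b,c)$ is cyclic, then one of $a,b,c$ is an integer.
\item If $Y$ is cyclic and $a\in\Z$, then $c\in\Z$, or $d\in\Z$, or $a+b\sim0$.
\end{enumerate}
\end{lemma}

\begin{proof}
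These facts are standard. The first is the determinant of the usual presentation matrix.

For (2), if no invariant is an integer, then the gluing torus of $Y$ is separating and incompressible. A manifold of type $Z$ has no such torus, since it has no essential vertical torus and its horizontal surfaces do not separate. Also, the group of $S(a,b,c)$ surjects onto a triangle group, which is not cyclic when all three fibres are exceptional.

For (3), the first piece is a solid torus. So $Y=S(c,d,\frac{-1}{a+b})$ if $a+b\ne0$, and otherwise $Y$ is a connected sum of two cyclic manifolds with groups of orders $\den c$ and $\den d$.
\end{proof}

\subsection{Surgery instructions on 5CL and 4CL}
The following symmetries and identities are taken from \cite[Section 1]{MPR}; see also \cite[Section 2]{Rou}. The slopes of an instruction on $M_5$ or $M_4$ may be permuted dihedrally, and those on $N$ arbitrarily. The action of the symmetries of $M_5$ is generated by the dihedral permutations and
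\begin{equation}\label{transp}
(\alpha_1,\alpha_2,\alpha_3,\alpha_4,\alpha_5)\longmapsto\big(\tfrac1{\alpha_2},\tfrac1{\alpha_1},1-\alpha_3,\tfrac{\alpha_4}{\alpha_4-1},1-\alpha_5\big).
\end{equation}
Blowing down a component, and recalling that $N$ is the mirror image of $M_4(-1)$, gives
\begin{equation}\label{blow}
\begin{aligned}
M_5(-1,\alpha_2,\alpha_3,\alpha_4,\alpha_5)&=M_4(\alpha_2+1,\alpha_3,\alpha_4,\alpha_5+1),\\
M_4(\alpha_1,\alpha_2,\alpha_3,-1)&=N(-\alpha_1-1,-\alpha_2,-\alpha_3-1).
\end{aligned}
\end{equation}
The slope $\infty$ deletes a component and leaves an open chain, so
\begin{equation}\label{open}
\begin{aligned}
M_5(\alpha_1,\alpha_2,\alpha_3,\alpha_4,\infty)&=G\big(-\tfrac1{\alpha_1},\alpha_2\mid\alpha_3,-\tfrac1{\alpha_4}\big),\\
M_4(\alpha_1,\alpha_2,\alpha_3,\infty)&=S\big(-\tfrac1{\alpha_1},\alpha_2,-\tfrac1{\alpha_3}\big).
\end{aligned}
\end{equation}

\begin{theorem}[{\cite[Theorem 0.1 and Section 1.4]{MPR}}]\label{MPRthm}\leavevmode
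\begin{enumerate}
\item A filling of $M$ or $W$, closed or not, that uses a short slope is not hyperbolic.
\item A closed filling of $M_5$ along generic slopes is hyperbolic unless, up to symmetry, it is $M_5(-2,-2,-2,-2,-2)$ or $M_5(-2,-\frac12,3,3,-\frac12)$.
\item A closed filling of $W$ along generic slopes is hyperbolic unless, up to the maps \eqref{Wsym}, it is $W(-3,-3,-3,-3)$.
\end{enumerate}
The three manifolds in \emph{(2)} and \emph{(3)} have non-trivial JSJ decompositions, so they are neither cyclic nor of type $Z$.
\end{theorem}

This is the form given to the classification in \cite[Theorem 2.1]{Mar}. In \cite{MPR} the exceptional instructions are generated from seven basic ones. Three of these appear above, the last as $M_5(-1,-3,-2,-2,-3)$. The others are $(\infty)$ and three instructions beginning with $(-1,-2)$, which have a special slope on $W$. The generating moves are the symmetries of $M_5$ and $M_4$, which preserve generic slopes, and one move that applies only to instructions beginning with $(-1,-2)$. The two formulations therefore agree.

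\subsection{Surgery instructions on 3CL}
We need the three pairs
\begin{equation}\label{pairs}
(1,1),\qquad(-4,-\tfrac12),\qquad(-\tfrac32,-\tfrac52)
\end{equation}
and the fourteen triples
\begin{equation}\label{triples}
\begin{gathered}
(-5,-5,-\tfrac12),\quad(-4,-4,-\tfrac23),\quad(-4,-\tfrac13,1),\quad(-\tfrac52,-\tfrac52,-\tfrac43),\quad(-\tfrac52,-\tfrac53,-\tfrac53),\\
(-4,-\tfrac32,-\tfrac32),\quad(-\tfrac83,-\tfrac32,-\tfrac32),\quad(-\tfrac73,-\tfrac73,-\tfrac32),\\
(1,2,2),\quad(1,2,3),\quad(1,2,4),\quad(1,2,5),\quad(1,3,3),\quad(2,2,2),
\end{gathered}
\end{equation}
all taken up to permutation.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{MP}}]\label{MPthm}\leavevmode
\begin{enumerate}
\item $N(x,y)$ is hyperbolic if and only if neither slope is short and $(x,y)$ is not in \eqref{pairs}.
\item If none of $x,y,z$ is short, then $N(x,y,z)$ is not cyclic. It is hyperbolic unless $(x,y,z)$ contains a pair from \eqref{pairs} or is listed in \eqref{triples}. It is of type $Z$ only if $(x,y,z)$ contains $(-\frac32,-\frac52)$, or is a permutation of $(-4,-\frac12,n)$ or $(1,2,n)$ with $n\in\Z$.
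\item Suppose that $x=\frac rs$ and $y=\frac tu$ are not short.
\begin{itemize}
\item $N(x,y,\infty)$ is cyclic. It is $S^3$ if and only if $|rt-su|=1$, that is, $x\sim\frac1y$.
\item $N(x,y,-3)$ is cyclic if and only if $x=-1+\frac1n$ and $y=-1+\frac1m$ with $n,m\in\Z$. Its group then has order $|(2n+1)(2m+1)-4|$, and it is not $S^3$. It is of type $Z$ only if $x\sim-1$ or $y\sim-1$.
\item $N(x,y,-2)$ is cyclic if and only if $x\sim-2$ or $y\sim-2$. For $x=-2+\frac1n$ the order is $|3n(t+2u)-2t-u|$.
\item $N(x,y,-1)$ is cyclic if and only if $x\sim-3$ or $y\sim-3$. For $x=-3+\frac1n$ the order is $|2n(t+3u)-t-u|$.
\item $N(x,y,0)$ is never $S^3$. It is cyclic or of type $Z$ only if $x$ or $y$ is an integer, and it is cyclic only if in addition $x+y\sim-4$. This last item holds for all finite $x,y$, short or not.
\end{itemize}
\end{enumerate}
\end{theorem}

Finally, by \cite[Proposition 1.5]{MP}, homeomorphisms between two-cusped fillings of $N$ induce the identities
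\begin{align}
N(-\tfrac32,a,b)&=N\big(-4,-\tfrac{a+1}{a+2},-b-3\big),\label{n4}\\
N(-\tfrac52,a,b)&=N\big(-\tfrac52,-\tfrac{a+3}{a+2},-\tfrac{2b+3}{b+1}\big),\label{n52}\\
N(-\tfrac32,a,b)&=N\big(-\tfrac32,-\tfrac{2a+5}{a+2},-\tfrac{2b+5}{b+2}\big),\label{n32}\\
N(-\tfrac12,a,b)&=N\big(-\tfrac12,-a-4,-b-4\big).\label{n12}
\end{align}

\end{document}
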